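\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Property}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ex}{\mathbb{E}}

\title{Axis-Parallel RAC Drawings with Two Bends\\ beyond Maximum Degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $2$-bend axis-parallel right angle crossing (apRAC) drawing, every edge is a polyline with at most two bends, and every crossing is formed by a horizontal and a vertical segment. Angelini, Bekos, Katheder, Kaufmann, Pfister and Ueckerdt proved that all graphs of maximum degree $8$ have such a drawing.

We extend this theorem in two directions and bound how far it can go. (i)~Every graph of maximum \emph{average} degree at most $8$ is $2$-bend apRAC, whatever its maximum degree. (ii)~Every graph of maximum degree $10$ whose short cycles are far apart is $2$-bend apRAC; this includes almost all $10$-regular graphs. (iii)~Almost no $12$-regular graph is $2$-bend apRAC. The drawings in (i) and (ii) have quadratic area. For graphs of large girth, and for random regular graphs, only degree $11$ is left undecided.
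\end{abstract}

\section{Introduction}

A \emph{right angle crossing} (RAC) drawing is a polyline drawing whose edges cross only at $90^\circ$. Didimo, Eades and Liotta~\cite{DEL11}, who introduced the model, showed that three bends per edge suffice for every graph. With two bends, only sparse graphs can be drawn: an $n$-vertex $2$-bend RAC graph has at most $20n-24$ edges~\cite{Toth}, and at most $10n-19$ edges if it is connected and the drawing is non-homotopic~\cite{Density}. It is therefore natural to ask which degree conditions \emph{guarantee} a drawing with two bends.

The known answers are maximum degree $6$~\cite{ACD11}, maximum degree $7$ for $7$-edge-colorable graphs~\cite{LowDegree}, and finally maximum degree $8$. The last result is due to Angelini, Bekos, Katheder, Kaufmann, Pfister and Ueckerdt~\cite{apRAC}. It holds in the \emph{axis-parallel} (apRAC) model, in which only horizontal and vertical segments may be crossed. To our knowledge, it is also the best published bound for unrestricted $2$-bend RAC drawings. In the other direction, $2$-bend apRAC graphs have at most $10n-12$ edges~\cite{apRAC}. This excludes $K_{20}$, but no graph of maximum degree $18$.

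\medskip\noindent We narrow this gap from both sides.
\begin{itemize}
\item In Section~\ref{sec:mad} we replace the maximum degree in the theorem of~\cite{apRAC} by the maximum average degree (Theorem~\ref{thm:mad}). In particular, all graphs of arboricity at most $4$ are $2$-bend apRAC.
\item In Section~\ref{sec:ten} we raise the degree from $8$ to $10$ for graphs in which no two short cycles are close to each other (Theorem~\ref{thm:ten}). This covers all graphs of maximum degree $10$ and sufficiently large girth, and almost all $9$- and $10$-regular graphs.
\item In Section~\ref{sec:twelve} we show that almost no $12$-regular graph is $2$-bend apRAC (Theorem~\ref{thm:twelve}). There are such graphs of arbitrarily large girth, so the degree bound in Theorem~\ref{thm:ten} is within one of the optimum.
\end{itemize}
We do not decide whether \emph{all} graphs of maximum degree $9$, $10$ or $11$ are $2$-bend apRAC. Also, our drawings keep the quadratic area of~\cite{apRAC}, but we do not claim its linear running time.

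\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. In a $2$-bend apRAC drawing, an edge is a simple polyline with at most three segments that contains no vertex in its interior. Two edges may meet only at a common endpoint, or at a point interior to a horizontal segment of one and to a vertical segment of the other. As in~\cite{apRAC}, two edges may have more than one point in common. A segment that is not axis-parallel is \emph{oblique}. Every vertex has four \emph{ports}: the horizontal ports $W,E$ and the vertical ports $S,N$. Each can be used by at most one segment.

Our positive results construct two total orders $\prec_x$ and $\prec_y$ of the vertices. An edge is \emph{consecutive} if its endpoints are consecutive in at least one of them. The $E$-port of $u$ \emph{sees} the edge $uv$ if $u\prec_x v$, and the $W$-port of $u$ sees it if $v\prec_x u$. The same is defined for the $N$- and $S$-ports using $\prec_y$. Thus every edge is seen by one horizontal and one vertical port at each endpoint.

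The next lemma turns such orders into a drawing. It is the box construction of~\cite{apRAC}, with box sizes adapted to the degrees.

\begin{lemma}\label{lem:draw}
Let $G$ have $n$ vertices and $m$ edges, and let $\prec_x,\prec_y$ be total orders of its vertices. Suppose that each non-consecutive edge can be assigned a port that sees it, with no port assigned twice. Then $G$ has a $2$-bend apRAC drawing on a grid of side length $4(n+m)$.
\end{lemma}

\begin{proof}
Let $s_v=\deg(v)+2$. Place each vertex $v$ at the center $(x_v,y_v)$ of a square $Q(v)$ of side length $2s_v$. Arrange the squares so that their $x$-projections abut in the order $\prec_x$ and their $y$-projections abut in the order $\prec_y$. At every vertex $v$, number the incident edges $1,\dots,\deg(v)$.

Suppose that a non-consecutive edge $uv$ is assigned a horizontal port of $u$ and has number $i$ at $v$. Draw it from $u$ horizontally to abscissa $x_v+i$, then vertically to the nearer horizontal side of $Q(v)$, and then straight to $v$.

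Suppose that $u$ and $v$ are adjacent and consecutive in $\prec_x$, with $y_u<y_v$. Put the middle segment of $uv$ on the vertical line that touches both $Q(u)$ and $Q(v)$, between heights $y_u+s_u-1$ and $y_v-s_v+1$. Join its ends straight to $u$ and $v$. The remaining edges are drawn in the same two ways with $x$ and $y$ exchanged.

Only segments that start at $v$ enter the interior of $Q(v)$. They have distinct directions, and the oblique ones end on the boundary of $Q(v)$. The axis-parallel segments lie on distinct lines, except for segments using opposite ports of one vertex. Hence the only remaining possible degeneracy is a bend on a side of $Q(v)$ that lies on the middle segment of a consecutive edge running along that side. The bends of other edges on this side are within distance $s_v-2$ of its midpoint, whereas the middle segment keeps distance $s_v-1$. So the drawing is valid. Its side length is $\sum_v 2s_v=4(n+m)$.
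\end{proof}

A property holds for \emph{almost all} $d$-regular graphs if its probability tends to $1$ for a uniformly random $d$-regular graph on $n$ labeled vertices, as $n\to\infty$ with $dn$ even. We use the following standard fact, usually stated in terms of the edge expansion of small sets.

\begin{prop}[{see~\cite[Theorem~4.16]{HLW06}}]\label{prop:sparse}
For all $d\ge3$ and $\eta>0$ there is an $\varepsilon>0$ such that, in almost all $d$-regular graphs, every set $S$ of at most $\varepsilon n$ vertices spans at most $(1+\eta)|S|$ edges.
\end{prop}

\section{Every graph with maximum average degree 8 is 2-bend apRAC}\label{sec:mad}

The \emph{maximum average degree} of $G$ is the maximum of $2|E(H)|/|V(H)|$ over all nonempty subgraphs $H$. We need two known results.

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:hakimi}
A graph of maximum average degree at most $2k$ has an orientation in which every outdegree is at most $k$.
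\end{lemma}

\begin{lemma}[Thomassen~\cite{Thomassen}]\label{lem:thomassen}
Every digraph of minimum outdegree at least $3$ contains two vertex-disjoint directed cycles.
\end{lemma}

\begin{theorem}\label{thm:mad}
Every $n$-vertex graph of maximum average degree at most $8$ has a $2$-bend apRAC drawing with $\mathcal O(n^2)$ area.
\end{theorem}

\subsection{Outline of the construction}

The algorithm of~\cite{apRAC} splits the graph into four $2$-factors and reserves two of them for each coordinate. Without a bound on the degrees, such a decomposition is not available. Instead, we make each vertex responsible for four outgoing arcs, and we decide only at the end which of them use horizontal ports. We order the vertices so that each has out-neighbors on both sides, apart from the vertices of some cycles that can be drawn separately. Related orders, without exceptional cycles, appear as directed $s$-$t$ numberings~\cite{CR94} and as good orderings~\cite{BBHK}.

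\subsection{Computing the orders}

An \emph{oriented graph} is an orientation of a simple graph, and a \emph{sink} is a vertex of outdegree $0$. The \emph{closure} $\cl(X)$ of a vertex set $X$ is obtained by repeatedly adding a non-sink vertex all of whose out-neighbors are already in the set. Note that $\cl(X)\setminus X$ spans no directed cycle.

\begin{lemma}\label{lem:cycle}
Every oriented graph $D$ of minimum outdegree at least $3$ has a directed cycle $C$ such that every arc that starts on $C$, and is not an arc of $C$, ends outside $\cl(C)$.
\end{lemma}

\begin{proof}
Choose a directed cycle $C$ for which $K=\cl(C)$ is inclusion-minimal. Then every directed cycle of $D[K]$ has closure $K$. Let $X$ be the set of vertices of $K$ with an out-neighbor outside $K$. Such a vertex cannot be added while forming a closure equal to $K$. Hence every directed cycle of $D[K]$ contains all of $X$.

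No two directed cycles of $D[K]$ are disjoint, since each lies in the closure of the other. By Lemma~\ref{lem:thomassen}, $X\neq\emptyset$. In particular, $D[K\setminus X]$ is acyclic.

Suppose that some $u\in X$ has an out-neighbor in $K\setminus X$. Starting with this arc, follow arcs inside $K\setminus X$ for as long as possible. We end at a vertex $z$ whose out-neighbors, at least three, all belong to $X$. Let $u'\ne u$ be the first vertex of $X$ after $u$ on $C$, and let $w\neq u'$ be an out-neighbor of $z$. The closed walk that goes from $u$ to $z$, then to $w$, and then along $C$ to $u$ avoids $u'$. So $D[K]$ has a directed cycle avoiding $u'$, a contradiction.

Thus no arc leads from $X$ to $K\setminus X$, and therefore $V(C)=X$. Finally, a chord of $C$ would give a directed cycle that misses a vertex of $X$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $D$ be an oriented graph in which every outdegree is $0$ or at least $3$. There are a total order $\prec$ of its vertices and a family of vertex-disjoint directed cycles, called \emph{special}, with the following properties.
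\begin{enumerate}[label=(\alph*)]
\item Every non-sink vertex that is not on a special cycle has an out-neighbor before it and an out-neighbor after it.
\item For each special cycle, the following holds in $\prec$ or in its reverse. The vertices of the cycle appear in an order $v_1,\dots,v_k$ in which the underlying undirected cycle visits them; $v_1$ and $v_2$ are consecutive; and every arc that starts on the cycle and is not an arc of the cycle ends before $v_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the order from left to right. Let $L$ be the set of vertices placed so far, initially empty. We maintain two invariants.
\begin{enumerate}[label=\textbf{I.\arabic*}]
\item Every non-sink vertex outside $L$ has an out-neighbor outside $L$.
\item All special cycles chosen so far lie in $L$. Properties (a) and (b) hold for the vertices and cycles in $L$, however the other vertices are appended.
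\end{enumerate}
Call a vertex outside $L$ \emph{ready} if it is a sink or has an out-neighbor in $L$. Call it \emph{critical} if it has exactly one out-neighbor outside $L$, and call that out-neighbor its \emph{target}. By the outdegree condition, critical vertices are ready. As long as $L\neq V(D)$, one of three cases applies.
\begin{enumerate}
\item \emph{Some ready vertex is not the target of a critical vertex.} We append it to $L$. Both invariants are preserved.

\item \emph{There are ready vertices, and all of them are targets.} There are no more targets than critical vertices, and critical vertices are ready. So the ready vertices are exactly the critical ones, and taking targets permutes them. Let $C$ be a cycle of this permutation. We declare $C$ special, append its vertices in cyclic order, and \emph{glue} the first two. Every other arc that starts on $C$ ends in the old set $L$.

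\item \emph{No vertex is ready.} Then no arc leads from $D-L$ to $L$, and $D-L$ has minimum outdegree at least $3$. Let $C$ be the cycle of $D-L$ given by Lemma~\ref{lem:cycle}. We declare $C$ special, append its vertices in cyclic order, and glue the last two.
\end{enumerate}
In Cases 2 and 3 we also place the vertices of $\cl(C)\setminus C$, where the closure is taken in $D-L$ for the old set $L$. None of these vertices was ready. This is clear in Case~3. In Case~2, a ready vertex outside $C$ lies on a directed cycle of $D-L$ disjoint from $C$, so it never enters the closure.

We take these vertices in the order in which they enter the closure. Each of them has at least three out-neighbors, all placed during the current step. There are at least two gaps between the first and the last of these out-neighbors. We insert the vertex into one that does not separate the glued pair, which gives (a) for this vertex.

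Placing the whole closure restores I.1. Property (b) holds for $C$ in $\prec$ in Case~2. In Case~3 it holds in the reverse order, by Lemma~\ref{lem:cycle}. All new vertices come after the old set $L$, so I.2 is preserved.
\end{proof}

\subsection{Port assignment}

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Orient the graph by Lemma~\ref{lem:hakimi}. Add arcs to new pendant sinks until every original vertex has outdegree exactly $4$. The resulting oriented graph $D$ has $\mathcal O(n)$ vertices and arcs. We \emph{settle} each arc, either by noting that it is consecutive or by assigning it a port that sees it.

Apply Lemma~\ref{lem:order} to $D$ to obtain $\prec_x$. Consider a special cycle, and assume that (b) holds in $\prec_x$; otherwise exchange $E$ and $W$. The edge $v_1v_2$ is consecutive. Assign $v_1v_k$ to the $E$-port of $v_1$, and assign $v_iv_{i+1}$ to the $E$-port of $v_i$ for $2\le i<k$. This settles one outgoing arc of each $v_i$. The other three are seen by the $W$-port of $v_i$, which is still free.

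Any other original vertex has its four out-neighbors split $1:3$ or $2:2$ between its two sides. In the first case, we assign the single arc to the horizontal port of this vertex that sees it. Every original vertex $v$ is now of one of two types.
\begin{description}
\item[Type 1.] It has three unsettled outgoing arcs, and one free horizontal port of $v$ sees all of them.
\item[Type 2.] It has four unsettled outgoing arcs. Both horizontal ports of $v$ are free, and each sees two of them.
\end{description}
The unsettled arcs form an oriented graph with outdegrees $0$, $3$ and $4$. Apply Lemma~\ref{lem:order} to it to obtain $\prec_y$, and settle the new special cycles as above, using vertical ports. It remains to settle the other outgoing arcs of each original vertex $v$ with the ports of $v$.

Suppose that $v$ lies on a new special cycle. Then one more of its outgoing arcs is settled, and a free vertical port of $v$ sees all remaining ones. In Type~1, two arcs remain, and we assign one to each of the two available ports. In Type~2, three arcs remain, two of which are seen by the same horizontal port. One of these two takes the vertical port, and the remaining arcs take the horizontal ports.

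Otherwise, both vertical ports of $v$ are free, and each sees an unsettled outgoing arc. In Type~1, we assign one arc to each vertical port and the third to the horizontal port. In Type~2, some leftward arc and some rightward arc are seen by different vertical ports, as otherwise one vertical port would see all four arcs. These two arcs take the vertical ports, and the other two take the horizontal ports.

All arcs are now settled. We apply Lemma~\ref{lem:draw} and delete the added sinks.
\end{proof}

\section{Degree-10 graphs with distant short cycles are 2-bend apRAC}\label{sec:ten}

The distance between two subgraphs is the least distance between a vertex of one and a vertex of the other.

\begin{theorem}\label{thm:ten}
There is a constant $g$ with the following property. Let $G$ be an $n$-vertex graph of maximum degree at most $10$ in which any two distinct cycles of length less than $g$ are at distance at least $g$. Then $G$ has a $2$-bend apRAC drawing with $\mathcal O(n^2)$ area.
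\end{theorem}

\subsection{Outline of the construction}

A $10$-regular graph has $5n$ edges and only $4n$ ports, so many edges have to be consecutive. We cut two subgraphs of maximum degree $2$ into paths of bounded length, and we concatenate these paths in random order to obtain $\prec_x$ and $\prec_y$. The other edges receive ports by Hall's theorem.

To verify Hall's condition, we give weights to non-backtracking walks. If the condition fails, then the total weight of the walks of length $\ell$ starting at some edge is at least $2.99^\ell$. For random orders, this has doubly exponentially small probability at any given edge. The Local Lemma then excludes it at all edges simultaneously.

The constants are chosen in the following order. Let $\kappa=10^5$. Let $q$ bound the number of edges within distance $2\kappa$ of an edge in any graph of maximum degree $10$, and let $h=3q$. The integer $\ell$ is sufficiently large in terms of $h$. Finally, $g>2\ell+3h+4\kappa$.

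\subsection{Computing the orders}

Let $B_0$ contain one edge from each cycle of length less than $g$. Then $G-B_0$ has girth at least $g$, and the edges of $B_0$ have pairwise distance at least $g$. By Petersen's $2$-factor theorem~\cite{Petersen}, a graph of maximum degree at most $10$ decomposes into five subgraphs of maximum degree at most $2$. So we may partition $G-B_0$ into spanning subgraphs $P_x$, $P_y$ and $R$, of maximum degrees at most $2$, $2$ and $6$.

\begin{lemma}\label{lem:breaks}
There is an edge set $B$ with $B_0\subseteq B\subseteq B_0\cup E(P_x)\cup E(P_y)$ whose edges have pairwise distance more than $2\kappa$ in $G$, such that every component of $P_x-B$ and of $P_y-B$ is a path with fewer than $3h$ edges.
\end{lemma}

\begin{proof}
In each of $P_x$ and $P_y$, take a maximal family of edge-disjoint paths with $h$ edges. Such a path is within distance $2\kappa$ of at most one edge of $B_0$. Hence at least $2q$ of its edges are at distance more than $2\kappa$ from $B_0$.

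Haxell's theorem~\cite{Haxell} states that if the vertices of a graph of maximum degree at most $q$ are partitioned into classes of size at least $2q$, then some independent set meets every class. Apply it to the edges just described, with one class per path, where two edges conflict if their distance is at most $2\kappa$. Add the selected edges to $B_0$ to obtain $B$.

In any path with $3h$ edges in $P_x$ or $P_y$, one of the middle $h$ edges belongs to a member of the family, by maximality. The path contains this member, and so it contains an edge of $B$. Since all cycles of $P_x$ and $P_y$ are longer than $3h$, the lemma follows.
\end{proof}

We call the components of $P_x-B$ the \emph{$x$-pieces} and those of $P_y-B$ the \emph{$y$-pieces}. For the analysis, extend $R$ to a graph $R^+$ by adding dummy leaves, so that every vertex of $G$ has degree exactly $6$ in $R^+$. Each dummy is an $x$-piece and a $y$-piece by itself.

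Give all $x$-pieces and all $y$-pieces independent uniform labels from $[0,1]$; almost surely they are distinct. The \emph{labels of a vertex} $v$ are the labels $X(v)$ and $Y(v)$ of its two pieces. The order $\prec_x$ lists the $x$-pieces by increasing label, and lists each piece along its path. The order $\prec_y$ is defined in the same way. All edges of $P_x-B$ and $P_y-B$ are consecutive, so only the edges of $E(R)\cup B$ need ports.

\subsection{Obstructions to a port assignment}

An \emph{obstruction} is an inclusion-minimal set $F\subseteq E(R)\cup B$ such that fewer than $|F|$ ports see an edge of $F$. If there is no obstruction, Hall's theorem gives the required port assignment.

For a vertex $v$ incident to an obstruction $F$, let $f(v)$ be its degree in $F$. Let $k_x(v),k_y(v)\in\{1,2\}$ be the numbers of its horizontal and vertical ports that see an edge of $F$.

\begin{prop}\label{prop:obstruction}
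Let $F$ be an obstruction. Then $\sum_v\bigl(f(v)-2k_x(v)-2k_y(v)\bigr)>0$, no port sees exactly one edge of $F$, and $f(v)\ge3$ for every vertex $v$ incident to $F$.
\end{prop}

\begin{proof}
The inequality restates the definition. If a port sees exactly one edge of $F$, delete this edge. If $f(v)\le2$, delete the edges of $F$ at $v$. In both cases we lose at least as many ports as edges, which contradicts minimality.
\end{proof}

We now define the weights. For $v\in V(G)$, the order $\prec_x$ splits the six $R^+$-neighbors of $v$ into two \emph{sides}, those before $v$ and those after $v$. Put $\theta=9/20$ and $\zeta=1/2000$. For distinct $R^+$-neighbors $u,w$ of $v$, let
\[
\omega_x(u,v,w)=
\begin{cases}
1&\text{if $u$ and $w$ lie on the same side and this side has size at least $3$,}\\
\zeta&\text{if $u$ or $w$ is alone on its side,}\\
\theta&\text{otherwise.}
\end{cases}
\]
Define $\omega_y$ in the same way from $\prec_y$, and let $\omega=\omega_x\omega_y$. For an ordered pair $(u,v)$ with $uv\in E(R)$, set
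\[
Z_0(u,v)=1,\qquad Z_{j+1}(u,v)=\sum_{w\in N_R(v)\setminus\{u\}}\omega(u,v,w)\,Z_j(v,w).
\]
Thus $Z_\ell(u,v)$ is the sum of $\prod_{i=1}^{\ell}\omega(v_{i-1},v_i,v_{i+1})$ over all non-backtracking walks $v_0,\dots,v_{\ell+1}$ in $R$ with $v_0=u$ and $v_1=v$. The proof of the next lemma is a weighted form of the walk-counting argument of Alon, Hoory and Linial~\cite{AHL02}.

\begin{lemma}\label{lem:heavy}
If there is an obstruction, then $Z_\ell(u,v)\ge2.99^\ell$ for some pair $(u,v)$.
\end{lemma}

\begin{proof}
Let $F$ be an obstruction, let $H=F\setminus B\subseteq E(R)$, and let $d(v)$ be the degree of $v$ in $H$. As $B$ is a matching, $2\le d(v)\le 6$ for every vertex incident to $F$. Since $R$ has girth more than $\kappa$, a path of $H$ with $\kappa$ edges starts at an endpoint of each edge of $F\cap B$. By Lemma~\ref{lem:breaks}, these paths are disjoint. Hence
\begin{equation}\label{eq:few}
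|H|\ge\kappa\,|F\cap B|.
\end{equation}

Let $\Omega_x(v)$ be the geometric mean of $\omega_x(u,v,w)$ over all pairs of distinct $H$-neighbors $u,w$ of $v$. Define $\Omega_y(v)$ likewise, and put
\[
\psi(v)=d(v)\,\ln\Bigl(\tfrac{d(v)-1}{3}\,\Omega_x(v)\,\Omega_y(v)\Bigr).
\]
Suppose first that $v$ is not incident to $F\cap B$, so that $d=d(v)=f(v)\ge3$. We claim that
\begin{equation}\label{eq:local}
\tfrac{d-1}{3}\,\Omega_x(v)^2\ \ge\ 4^{\,1-4k_x(v)/d}.
\end{equation}
If $k_x(v)=1$, then all $H$-neighbors lie on one side, so $\Omega_x(v)=1$. If $k_x(v)=2$, then each side contains at least two $H$-neighbors by Property~\ref{prop:obstruction}, so every pair has weight at least $\theta$. For $d=4$, at least one of the $6$ pairs has weight $1$, because one side contains at least three of the six $R^+$-neighbors. For $d=5$, at least $3$ of the $10$ pairs have weight $1$, and for $d=6$, at least $6$ of the $15$ pairs do. The following table now verifies \eqref{eq:local}.
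\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l}
k_x(v)&d&\text{lower bound on the left side}&\text{right side}\\\hline
1&3&2/3&4^{-1/3}<0.63\\
1&4&1&1\\
1&5&4/3&4^{1/5}<1.32\\
1&6&5/3&4^{1/3}<1.59\\
2&4&\theta^{5/3}>0.264&1/4\\
2&5&\tfrac43\,\theta^{7/5}>0.4359&4^{-3/5}<0.4353\\
2&6&\tfrac53\,\theta^{6/5}>0.639&4^{-1/3}<0.63
\end{array}
\]
Multiplying \eqref{eq:local} by its analogue for $y$ and raising to the power $d/2$ gives
\[
\psi(v)\ge\bigl(f(v)-2k_x(v)-2k_y(v)\bigr)\ln4 .
\]
If $v$ is incident to $F\cap B$, this inequality fails by at most $110$, since its left side is at least $6\ln(\zeta^2/3)>-98$ and its right side is at most $3\ln4$. By Property~\ref{prop:obstruction} and \eqref{eq:few},
\[
\frac1{2|H|}\sum_v\psi(v)\ \ge\ -\frac{220\,|F\cap B|}{2|H|}\ \ge\ -\frac{110}{\kappa}.
\]

Keep the orders fixed and choose a random walk $v_0,\dots,v_{\ell+1}$ in $H$ as follows. The pair $(v_0,v_1)$ is uniform among the $2|H|$ directed edges, and $v_{i+1}$ is uniform among the $H$-neighbors of $v_i$ other than $v_{i-1}$. By induction, every $(v_{i-1},v_i)$ is uniform. Hence $v_i=v$ with probability $d(v)/(2|H|)$, and given $v_i$, the pair $(v_{i-1},v_{i+1})$ is uniform among the pairs of distinct $H$-neighbors. Let
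\[
\Pi=\prod_{i=1}^{\ell}(d(v_i)-1)\,\omega(v_{i-1},v_i,v_{i+1}).
\]
The factors $d(v_i)-1$ cancel the transition probabilities, so $\Ex[\Pi\mid v_0,v_1]\le Z_\ell(v_0,v_1)$. On the other hand, Jensen's inequality gives
\[
\Ex\,\Pi\ \ge\ e^{\Ex\ln\Pi}=3^\ell\exp\Bigl(\frac{\ell}{2|H|}\sum_v\psi(v)\Bigr)\ \ge\ \bigl(3e^{-110/\kappa}\bigr)^\ell\ \ge\ 2.99^\ell.\qedhere
\]
\end{proof}

\subsection{Proof of correctness}

We return to the random labels. Since $G-B_0$ has girth more than $2\ell+3h$, every ball of radius $\ell$ in $R^+$ is a tree, and no two of its vertices lie in a common piece. Hence the labels of the vertices of such a ball are independent.

For $uv\in E(R)$, let $a_x(u,v)=X(v)$ if $X(u)<X(v)$, and let $a_x(u,v)=1-X(v)$ otherwise. This is the probability that a fresh label falls on the same side of $v$ as $u$. Define $a_y(u,v)$ likewise. Put
\[
p(a)=1-(1-a)^3,\qquad \varphi=p+10^{-3},\qquad
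\Phi(u,v)=10^6\,\varphi(a_x(u,v))\,\varphi(a_y(u,v)).
\]
Then $1\le\Phi\le M$, where $M=1001^2$.

\begin{lemma}\label{lem:step}
If $u,w$ are distinct $R$-neighbors of $v$, then
\[
\Ex\bigl[\omega(u,v,w)\,\Phi(v,w)\bigm|\text{labels of $u$ and $v$}\bigr]\le0.77^2\,\Phi(u,v).
\]
\end{lemma}

\begin{proof}
The two coordinates are independent. So it suffices to show that the conditional expectation of $\omega_x(u,v,w)\,\varphi(a_x(v,w))$ is at most $0.77\,\varphi(a)$, where $a=a_x(u,v)$. By symmetry, assume $X(u)<X(v)=a$, and write $b=1-a$. We average over $X(w)$ and over the labels of the other four $R^+$-neighbors of $v$.

If $X(w)<a$, then $a_x(v,w)=1-X(w)$ ranges over $[b,1]$. The weight is $1$, unless the other four neighbors all come after $v$, in which case it is $\theta$. If $X(w)>a$, then $a_x(v,w)=X(w)$ ranges over $[a,1]$. The weight is $\theta$, unless the other four neighbors all lie on one side, in which case it is $\zeta$. So the expectation is at most $(T\varphi)(a)+1.001\,\zeta$, where $T$ is the linear operator
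\[
(T\varphi)(a)=\bigl(1-(1-\theta)b^4\bigr)\int_b^1\varphi(t)\,dt+\theta\,(1-a^4-b^4)\int_a^1\varphi(t)\,dt .
\]
We have $\int_b^1p=a-a^4/4$ and $\int_a^1p=b-b^4/4$. Using $a+b=1$, we obtain
\begin{align*}
(Tp)(a)={}&a\,(a^4+4a^3b+6a^2b^2+4ab^3+\theta b^4)\,(\tfrac34a^3+3a^2b+3ab^2+b^3)\\
&+\theta\,ab^2\,(4a^2+6ab+4b^2)\,(a^3+3a^2b+3ab^2+\tfrac34b^3),\\
p(a)={}&a\,(a^2+3ab+3b^2)\,(a+b)^5 .
\end{align*}
The coefficients of $a^{8-i}b^i$ in these two forms are exactly as follows.
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\\hline
Tp&0.75&6&21.3&42.1&49.6375&34.2&12.775&1.8\\
p&1&8&28&55&65&46&18&3
\end{array}
\]
Comparing them gives $Tp\le0.766\,p$. For the constant function $1$ we have $(T1)(a)\le a+\theta(1-b^4)\le3a\le3p(a)$. Therefore
\[
T\varphi+1.001\,\zeta\ \le\ 0.769\,p+0.00051\ \le\ 0.77\,\varphi.\qedhere
\]
\end{proof}

Since $5\cdot0.77^2<2.97$, the expected weight grows more slowly than the weight forced by an obstruction. The Local Lemma needs a much stronger tail bound than Markov's inequality gives, so we pass to exponential moments.

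\begin{lemma}\label{lem:tail}
Let $\tau=1/(5000M)$. For every pair $(u,v)$ with $uv\in E(R)$,
\[
\Pr\bigl[Z_\ell(u,v)\ge2.99^\ell\bigr]\le2\exp\bigl(-\tau\,(2.99/2.97)^\ell\bigr).
\]
\end{lemma}

\begin{proof}
Put $t_j=\tau\cdot2.97^{\,j-\ell}$. We prove by induction on $j=0,\dots,\ell$ that, for all pairs $(u,v)$,
\begin{equation}\label{eq:moment}
\Ex\bigl[e^{t_0Z_j(u,v)}\bigm|\text{labels of $u$ and $v$}\bigr]\le e^{t_j\Phi(u,v)}.
\end{equation}
For $j=0$ this holds because $\Phi\ge1$.

For the step from $j<\ell$ to $j+1$, first condition on the labels of $v$ and of its six $R^+$-neighbors. This fixes the weights $\omega(u,v,w)\in(0,1]$. Each $Z_j(v,w)$ depends only on the labels of $v$, of $w$, and of the vertices beyond $w$ in the ball of radius $j+1$ around $v$. So these variables are conditionally independent, and each satisfies the induction hypothesis under this conditioning. By the concavity of $s\mapsto s^{\omega}$, the conditional expectation of $e^{t_0Z_{j+1}(u,v)}$ is at most $e^{t_jS}$, where
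\[
S=\sum_{w\in N_R(v)\setminus\{u\}}\omega(u,v,w)\,\Phi(v,w)\le5M .
\]
As $0\le t_jS\le10^{-3}$, we have $e^{t_jS}\le1+1.001\,t_jS$. Now average over the labels of the neighbors other than $u$. By Lemma~\ref{lem:step}, the result is at most
\[
1+1.001\cdot5\cdot0.77^2\;t_j\,\Phi(u,v)\ \le\ 1+t_{j+1}\Phi(u,v)\ \le\ e^{t_{j+1}\Phi(u,v)}.
\]
This proves \eqref{eq:moment}. For $j=\ell$ it gives $\Ex\,e^{t_0Z_\ell(u,v)}\le e^{\tau M}\le2$. The lemma follows by applying Markov's inequality to $e^{t_0Z_\ell(u,v)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Consider the events $Z_\ell(u,v)\ge2.99^\ell$. Each is determined by the labels in the ball of radius $\ell$ around $v$ in $R^+$, which has at most $7^\ell$ vertices. Every vertex lies in two pieces, and every piece has at most $3h$ vertices. Every vertex lies in at most $7^\ell$ balls, and every ball serves at most six events. Hence an event shares labels with at most $36h\cdot49^\ell$ events, itself included.

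The Lov\'asz Local Lemma~\cite{AS} states that if each event has probability at most $\rho$ and is mutually independent of all but at most $N$ events, itself included, and if $e\rho N\le1$, then with positive probability no event occurs. By Lemma~\ref{lem:tail}, this condition holds when $\ell$ is large enough in terms of $h$.

Fix distinct labels for which no event occurs, and restrict the two orders to $V(G)$. By Lemma~\ref{lem:heavy} there is no obstruction. Hall's theorem assigns distinct ports to the edges of $E(R)\cup B$, and Lemma~\ref{lem:draw} gives the drawing.
\end{proof}

\begin{corollary}\label{cor:random}
For $3\le d\le10$, almost all $d$-regular graphs are $2$-bend apRAC.
\end{corollary}

\begin{proof}
Two distinct cycles of length less than $g$ at distance less than $g$ yield a subgraph with at most $3g$ vertices and more edges than vertices. Property~\ref{prop:sparse} with $\eta=1/(4g)$ excludes such a subgraph.
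\end{proof}

\section{Almost no 12-regular graph is 2-bend apRAC}\label{sec:twelve}

The density bound of~\cite{apRAC} splits a drawing into at most $4n$ edges that use ports and two planar subgraphs. In a random regular graph, a planar subgraph has at most $n+o(n)$ edges. So a drawing of a random $12$-regular graph, with its $6n$ edges, would have to use all three resources almost completely. We show that this is impossible near the left end of the drawing.

We need the bound for planar subgraphs in a form that tolerates some crossings. It follows by applying a separator theorem to the planarization, a method that goes back to Leighton~\cite{Leighton}.

\begin{lemma}[Lipton and Tarjan~\cite{LT80}]\label{lem:separator}
Let a planar graph with $N$ vertices have nonnegative vertex weights of total at most $1$, and let $0<\varepsilon\le1$. Then one can delete $\mathcal O(\sqrt{N/\varepsilon})$ vertices so that every remaining component has weight at most $\varepsilon$.
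\end{lemma}

\begin{lemma}\label{lem:fewcrossings}
For every $\eta>0$ there is a $c>0$ such that, in almost all $12$-regular graphs on $n$ vertices, every subgraph $H$ that can be drawn with at most $cn^2$ crossings has at most $|V(H)|+\eta n$ edges.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from Property~\ref{prop:sparse} for $\eta/2$. Replace the crossings by vertices of weight $0$, give the vertices of $H$ weight $1/n$, and apply Lemma~\ref{lem:separator}. Delete all edges of $H$ that end at or pass through a vertex of the separator. As degrees are at most $12$, we delete $\mathcal O(\sqrt{(n+cn^2)/\varepsilon})$ edges. This is at most $\eta n/2$ if $c$ is small and $n$ is large. Each remaining component has at most $\varepsilon n$ vertices, so at most $(1+\eta/2)|V(H)|$ edges remain.
\end{proof}

\begin{theorem}\label{thm:twelve}
Almost all $12$-regular graphs have no $2$-bend apRAC drawing.
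\end{theorem}

\begin{proof}
By Property~\ref{prop:sparse}, there is an $\alpha\in(0,1)$ such that, in almost all $12$-regular graphs,
\begin{equation}\label{eq:small}
\text{every set $S$ of at most $\alpha n$ vertices spans at most $\tfrac32|S|$ edges.}
\end{equation}
Let $\eta=\alpha/200$, take $c$ from Lemma~\ref{lem:fewcrossings}, and let $\gamma=\min\{\eta,c/18\}$. Let $n$ be large, and let $G$ be a $12$-regular graph that satisfies \eqref{eq:small} and the conclusion of Lemma~\ref{lem:fewcrossings}. Suppose that $G$ has a $2$-bend apRAC drawing.

\medskip\noindent\textbf{Long segments.}
The drawing has at most $18n$ segments, and the set $\mathcal P$ of its vertices and bends has at most $13n$ points. For $p\in\mathcal P$, let $r_x(p)$ be the number of points of $\mathcal P$ whose abscissa is at most that of $p$, and define $r_y(p)$ likewise. A horizontal segment is \emph{long} if the values of $r_x$ at its ends differ by more than $\gamma n$. Long vertical segments are defined using $r_y$.

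The crossings on a horizontal segment occur at distinct abscissas of points of $\mathcal P$, and the analogous statement holds for vertical segments. So a segment that is not long has at most $\gamma n$ crossings. In total, such segments have at most $18\gamma n^2\le cn^2$ crossings.

Let $A$ be the set of edges with no long horizontal segment, let $A'$ be the set of edges with no long vertical segment, and let $C=E(G)\setminus(A\cup A')$. Every crossing between two edges of $A$ involves a segment that is not long, and the same holds for $A'$. Hence Lemma~\ref{lem:fewcrossings} applies to all subsets of $A$ and of $A'$. In particular,
\[
|A|,\,|A'|\le n+\eta n,\qquad |C|\ge4n-2\eta n .
\]
An edge of $C$ has two long segments, so one of them is incident to a vertex. For each edge of $C$, \emph{reserve} exactly one port at which it has a long segment. Then $|C|\le4n$, and all but at most $2\eta n$ ports are reserved. The set $A^*=A\setminus A'$ satisfies
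\begin{equation}\label{eq:Astar}
|A^*|=6n-|C|-|A'|\ge n-\eta n .
\end{equation}

\medskip\noindent\textbf{Oblique segments.}
Call a vertex \emph{good} if all four of its ports are reserved. Group the good vertices into \emph{cells} according to the pair $\bigl(\lfloor r_x(v)/(\gamma n)\rfloor,\lfloor r_y(v)/(\gamma n)\rfloor\bigr)$. The number of cells is bounded independently of $n$.

Let $Q$ be the bounding rectangle of a cell. The four segments at the ports of a vertex of the cell are long, so all of them extend beyond $Q$. As no segment passes through a vertex, the vertices of the cell have distinct abscissas and distinct ordinates. Hence at most four of them lie on the boundary of $Q$, and their port segments cover this boundary. Call the other vertices of the cell \emph{central}. For large $n$, all but at most $3\eta n$ vertices of $G$ are central.

An oblique segment at a central vertex cannot leave $Q$, because it may not cross the port segments on the boundary. So the values of $r_x$ at its ends differ by at most $\gamma n$.

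Now let $uv$ be an edge with both endpoints central. Suppose that either $uv\in A^*$, or $uv$ reserves the $W$-port of $u$. We claim that
\begin{equation}\label{eq:drift}
r_x(v)\le r_x(u)+2\gamma n .
\end{equation}
If $uv\in A^*$, then all ports of $u$ and $v$ are used by edges of $C$. Since $uv$ has a long vertical segment, its three segments are oblique, vertical and oblique, which gives \eqref{eq:drift}. If $uv$ reserves the $W$-port of $u$, then all ports of $v$ are reserved by other edges. So $uv$ runs left from $u$, then vertically, and then obliquely to $v$, which again gives \eqref{eq:drift}.

\medskip\noindent\textbf{The leftmost vertices.}
Let $S$ consist of the $\lfloor\alpha n\rfloor$ leftmost vertices, with ties broken arbitrarily. By Lemma~\ref{lem:fewcrossings}, at most $n-|S|+\eta n$ edges of $A^*$ avoid $S$. By \eqref{eq:Astar}, at least $|S|-2\eta n$ edges of $A^*$ have an endpoint in $S$. In addition, at least $|S|-2\eta n$ edges of $C$ reserve the $W$-port of a vertex of $S$. Together these edges form a set $J$ with $|J|\ge2|S|-4\eta n$.

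Let $U$ be the set of central vertices $v\notin S$ with $r_x(v)\le\max_{u\in S}r_x(u)+2\gamma n$. By the definition of $r_x$, at most $2\gamma n$ of them lie strictly to the right of all of $S$. The others share one abscissa, so there is at most one of them per cell. Thus $|U|\le3\eta n$.

At most $12\cdot6\eta n$ edges have an endpoint that is not central or lies in $U$. By \eqref{eq:drift}, every other edge of $J$ has both endpoints in $S$. So the number of edges spanned by $S$ is at least
\[
2|S|-76\eta n=2|S|-0.38\,\alpha n>\tfrac32|S|,
\]
which contradicts \eqref{eq:small}.
\end{proof}

For fixed $d$ and $g$, the probability that a random $d$-regular graph has girth at least $g$ tends to a positive limit~\cite{Bollobas}. Together with Theorems~\ref{thm:ten} and~\ref{thm:twelve}, this gives the following.

\begin{corollary}\label{cor:girth}
There are $12$-regular graphs of arbitrarily large girth that are not $2$-bend apRAC. The largest $\Delta$ such that all graphs of maximum degree $\Delta$ and sufficiently large girth are $2$-bend apRAC is $10$ or $11$.
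\end{corollary}

\section{Conclusion and Open Problems}

We extended the degree-$8$ theorem of~\cite{apRAC} to graphs of maximum average degree $8$, and to graphs of maximum degree $10$ with distant short cycles. We also showed that it cannot be extended to degree $12$, even for large girth. The following questions remain.
\begin{itemize}
\item The largest $\Delta$ for which \emph{every} graph of maximum degree $\Delta$ is $2$-bend apRAC lies between $8$ and $11$. What is its value? In particular, can the condition on short cycles be removed from Theorem~\ref{thm:ten}?
\item Are almost all $11$-regular graphs $2$-bend apRAC? The orders of Section~\ref{sec:ten} leave no slack here. If $R$ is $7$-regular, then the expected number of ports that see an edge of $R$ is $\frac78\cdot4n$, which is exactly the number of edges of $R$.
\item Does Theorem~\ref{thm:twelve} hold for unrestricted $2$-bend RAC drawings? A negative answer would separate the two models, as asked in~\cite{apRAC}.
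\item Can the drawings of Theorem~\ref{thm:mad} be computed in linear time?
\end{itemize}

\end{document}
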